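# CONTINUUM MANY DIFFERENT THINGS FROM ONE LINEAR ORDER

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Cardona, Klausner and Mejía: under CH, a proper $\omega^\omega$-bounding $\aleph_2$-cc poset forces continuum many different values for each of the four types of localisation and anti-localisation cardinals, and for the covering and uniformity numbers of Yorioka ideals. The indices of our forcing are linearly ordered and share a single sequence of creatures. The values of the cardinal characteristics are the sizes of intervals of the linear order.

## 1. Introduction

Cardona, Klausner and Mejía [CKM24] combined two lim inf creature forcings with a lim sup one to separate continuum many cardinal characteristics of each of six types. This paper proves their theorem, including its precise form with prescribed values, by one much smaller construction.

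**Notation 1.1.** "Almost all" ($\forall^\infty$) means "all but finitely many", $\exists^\infty$ means "for infinitely many", and "increasing" means "strictly increasing". Let $b,h,f\in\omega^\omega$.

(1) Put $\prod b:=\prod_n b(n)$ and $\mathcal S(b,h):=\prod_n[b(n)]^{\le h(n)}$. Members of $\mathcal S(b,h)$ are *slaloms*.

(2) A slalom $\varphi$ *localises* $x$ if $\forall^\infty n\colon x(n)\in\varphi(n)$. It *catches* $x$ if $\exists^\infty n\colon x(n)\in\varphi(n)$.

(3) A sequence $\sigma\in(2^{<\omega})^\omega$ is *$f$-long* if $\forall m\,\forall^\infty k\colon f(k^m)\le|\sigma(k)|$. Put $[\sigma]_\infty:=\{x\in2^\omega\mid\exists^\infty k\colon\sigma(k)\subseteq x\}$.

**Definition 1.2.** The least size of a subset of $\prod b$ such that no slalom in $\mathcal S(b,h)$ localises all its members is $\mathfrak v^\forall_{b,h}$. The least size of a subset of $\mathcal S(b,h)$ containing a localising slalom for each $x\in\prod b$ is $\mathfrak c^\forall_{b,h}$. Replacing localising by catching defines $\mathfrak v^\exists_{b,h}$ and $\mathfrak c^\exists_{b,h}$.

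For increasing $f$, the *Yorioka ideal* $\mathcal I_f$ [Yor02] consists of all subsets of the sets $[\sigma]_\infty$ with $\sigma$ $f$-long.

**Main Theorem** ([CKM24])**.** *Under* CH*, some proper, $\omega^\omega$-bounding poset with the $\aleph_2$-cc forces that each of $\mathfrak c^\forall_{b,h}$, $\mathfrak c^\exists_{b,h}$, $\mathfrak v^\forall_{b,h}$, $\mathfrak v^\exists_{b,h}$, $\operatorname{non}(\mathcal I_f)$ and $\operatorname{cov}(\mathcal I_f)$ takes continuum many values as its parameters vary.*

**Motivation.** Goldstern and Shelah [GS93] separated $\aleph_1$ many cardinals of type $\mathfrak c^\forall$. Kellner [Kel08] reached continuum many by adding the parameters generically. Kellner and Shelah [KS09, KS12] treated $\mathfrak c^\exists$ using lim inf creatures with halving. Finite support iterations give continuum many values of $\operatorname{cov}(\mathcal I_f)$, $\mathfrak c^\exists$ and $\mathfrak v^\forall$ from a weakly inaccessible cardinal [KO14, BM14, CM19]. Klausner and Mejía [KM22] obtained $\aleph_1$ many values of $\operatorname{non}(\mathcal I_f)$ and $\mathfrak v^\exists$.

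The only earlier proof of the Main Theorem that we know is the one in [CKM24], which builds on [KS12, FGKS17, GK21]. There every index has creatures of its own, and much of the work goes into keeping them from interfering with one another. This leads to compound creatures with stacked norms, to modesty and separated support, and to twenty-four requirements on the parameters.

**Method.** We order the indices linearly and let them share their creatures. Each level of the forcing has a row of *slots* of rapidly growing size. The finitely many indices active at that level first occupy slots, generically but *in increasing order*. Each of them then receives a value from the creature in its slot. This has four consequences.

- Two active indices never use the same slot, so neither modesty nor separated support has to be arranged. Bigness for the choice of slots is the finite Ramsey theorem.
- The slots of two indices $\beta<\gamma$ serve as generic parameters, and only indices between $\beta$ and $\gamma$ can occupy the slots in between. So no separate forcing for parameters is needed.
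- Shrinking a creature constrains all indices added later. So every real is captured by all but countably many indices.
- The same generic objects increase $\mathfrak v^\forall$ when read level by level, and $\mathfrak v^\exists$ when read slot by slot. So no lim sup part is needed.

This arrangement is what we contribute; the other ingredients are known. Bigness and halving belong to the theory of creature forcing [RS99], and Sections 5 and 6 streamline the arguments of [KS12, Section 1.2]. The covering norm is that of [KM22, Definition 3.1]. A norm obtained by iterating a partition theorem occurs in the Sacks columns of [FGKS17], and charging one unit of norm for doubling the support comes from [KS12]. The counting behind the upper bounds goes back to [GS93]. We prove everything we use, apart from the finite Ramsey theorem and textbook facts on forcing, including the $\Delta$-system lemma.

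The precise result is [CKM24, Theorem 1.4]. It refers to *blocks*, which are recalled in Definition 2.1. The necessary bound $\kappa_i\le\mu$ is stated in [CKM24, Assumption 8.1].

**Theorem 1.3.** *Assume* CH*. Let $\mu=\mu^{\aleph_0}$ and $\kappa_i=\kappa_i^{\aleph_0}\le\mu$, for $i<\mu$, be infinite cardinals. Some proper, $\omega^\omega$-bounding, $\aleph_2$-cc poset forces that $\mathfrak c=\mu$ and that for each $i<\mu$ there are blocks $\langle d,h,g,b,f,a\rangle$ and $\langle h',h',g',b',f',a'\rangle$ with*
$$\mathfrak v^\forall_{b,h}=\operatorname{cov}(\mathcal I_f)=\mathfrak c^\exists_{a,d}=\mathfrak c^\forall_{a,d}=\kappa_i
\quad\text{and}\quad
\mathfrak v^\exists_{a',h'}=\operatorname{non}(\mathcal I_{f'})=\mathfrak c^\forall_{a',h'}=\kappa_i.$$

**Structure of the paper.** Section 2 contains the ZFC inequalities. Sections 3 and 4 define the creatures and the forcing. Sections 5 and 6 establish bigness, properness and rapid reading. Section 7 proves the two theorems, and Section 8 has closing remarks.

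## 2. Blocks and Their Inequalities

**Definition 2.1** ([CKM24, Definition 2.11])**.** Let $d,h,g,b,f,a\in\omega^\omega$ be increasing. Partition $\omega$ into consecutive intervals $I_n$ of length $d(n)$, and also into consecutive intervals $J_n$ of length $g(n)$. The tuple $\langle d,h,g,b,f,a\rangle$ is a *block* if, for every $n$,

(i) $k^n\le\max J_n$ for $k\in I_n$;

(ii) $g(n)h(n)<b(n)$;

(iii) $f(k)\ge\sum_{j\le n}h(j)\lceil\log_2b(j)\rceil$ for $k\in J_n$;

(iv) $f(k^n)\le\lfloor\log_2a(n)\rfloor$ for $k\in I_n$;

(v) $b(n)\le a(n)$ and $d(n)\le h(n)$.

The two codings in the next proof are from [KM22, Lemma 2.4] and [CKM24, Lemma 2.9], which refine [KO14].

**Lemma 2.2.** *Every block satisfies*
$$\mathfrak v^\forall_{b,h}\le\operatorname{cov}(\mathcal I_f)\le\mathfrak c^\exists_{a,d}\le\mathfrak c^\forall_{a,d}
\quad\text{and}\quad
\mathfrak v^\exists_{a,d}\le\operatorname{non}(\mathcal I_f)\le\mathfrak c^\forall_{b,h}\le\mathfrak c^\forall_{a,d}.$$

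*Proof.* The last inequality of each chain follows from the definitions and (v).

Put $\lambda(n):=\lfloor\log_2a(n)\rfloor$ and regard the binary strings of length $\lambda(n)$ as elements of $a(n)$. For $x\in2^\omega$ let $\hat x(n):=x{\restriction}\lambda(n)$. For $\varphi\in\mathcal S(a,d)$, let $\sigma_\varphi{\restriction}I_n$ list strings of length $\lambda(n)$, including all those in $\varphi(n)$. By (iv), $\sigma_\varphi$ is $f$-long. If $\varphi$ catches $\hat x$, then $x\in[\sigma_\varphi]_\infty$. Hence $\operatorname{cov}(\mathcal I_f)\le\mathfrak c^\exists_{a,d}$ and $\mathfrak v^\exists_{a,d}\le\operatorname{non}(\mathcal I_f)$.

Next, code the elements of $b(n)$ by strings of length $\lceil\log_2b(n)\rceil$. For $\varphi\in\mathcal S(b,h)$ and each $n$, write a list of $h(n)$ codes that includes the codes of all members of $\varphi(n)$. Let $x_\varphi\in2^\omega$ be the concatenation of these lists. Let $\sigma$ be $f$-long. By (iii), for almost all $n$, each $\sigma(k)$ with $k\in J_n$ is long enough to display $h(n)$ strings in the positions of the $n$-th list. By (ii), there is $z_\sigma\in\prod b$ such that, for these $n$, the code of $z_\sigma(n)$ is none of these $g(n)h(n)$ strings. If $x_\varphi\in[\sigma]_\infty$, then $z_\sigma(n)\notin\varphi(n)$ infinitely often. Hence $\mathfrak v^\forall_{b,h}\le\operatorname{cov}(\mathcal I_f)$ and $\operatorname{non}(\mathcal I_f)\le\mathfrak c^\forall_{b,h}$. □

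Throughout the paper, $F(x):=2^{x^3}$.

**Lemma 2.3.** *Let $d,h,b,a$ be increasing with $2\le d\le h$, $(F\circ d)\cdot h<b$ and $F\circ b\le a$. Then $\langle d,h,g,b,f,a\rangle$ is a block for some $g$ and $f$.*

*Proof.* Let $g:=F\circ d$, and let $f(k):=k+b(n)^2$ for $k\in J_n$. Both are increasing, and (ii) and (v) are clear. Note that $n+1<d(n)$. So $k\in I_n$ implies $k<d(n)^2$ and $k^n<d(n)^{2d(n)}\le g(n)$, which gives (i). Since $(n+1)h(n)<b(n)$, we have (iii). Finally, $\max J_n<(n+1)g(n)<b(n)$, so $f(\max J_n)\le b(n)^3$. Together with (i), this gives (iv). □

## 3. The Frame and the Creatures

Fix an infinite linear order $S$, whose elements are called *indices*.

**3.1. The frame.** We divide $\omega$ into *markers* $0=t_0<t_1<\cdots$ and *slots*. The slots strictly between $t_n$ and $t_{n+1}$ form the set $L_n$.

**Definition 3.1.** We define the markers and finite sets $X_j$ by recursion on $j<\omega$. At stage $j$, put
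$$X_{<j}:=\prod_{i<j}X_i,\qquad P_j:=F(|X_{<j}|),\qquad K_j:=(P_j)^j.$$

(1) Suppose $j=t_n$. Let $R_n(0):=2^{K_j}$. By the finite Ramsey theorem, choose $R_n(k+1)\ge R_n(k)$ such that, for all $m\le2^{K_j}$, every $2$-colouring of the $m$-element subsets of a set of size $R_n(k+1)$ has a homogeneous set of size $R_n(k)$. Put $t_{n+1}:=j+R_n(K_j)+1$ and $X_j:=\mathcal P(L_n)$. Thus $|L_n|=R_n(K_j)$.

(2) Suppose $j$ is a slot. Put $H_j:=2^{K_j}$, $B_j:=F(F(F(H_j)))$ and $X_j:=[B_j]^{\le H_j}$.

The letter $\ell$ always denotes a slot. The sequence $\langle P_j\mid j<\omega\rangle$ is increasing, and
$$j<|X_{<j}|<P_j,\qquad P_\ell\le H_\ell<B_\ell\le|X_\ell|<P_{\ell+1}.$$
We fix a linear order on each $X_\ell$, so that its non-empty subsets have minima.

**3.2. The creatures.**

**Definition 3.2.** We define the *creatures* $c$ at each $j<\omega$, their *possibilities* $\operatorname{poss}c$, their *norms* $\|c\|$ and their order.

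(1) A creature at a slot $\ell$ is a set $c\subseteq X_\ell$ with $\bigcup c=B_\ell$. Put $\operatorname{poss}c:=c$. The norm is the largest $k$ such that every subset of $B_\ell$ of size at most $2^k$ is contained in a member of $c$. The order is inclusion.

(2) A creature at a marker $j=t_n$ is a pair $c=(u,E)$ with $u\subseteq S$, $E\subseteq L_n$ and $|u|\le2^{K_j}\le|E|$. Put $\operatorname{poss}c:=[E]^{|u|}$. The norm is the largest $k\le K_j$ such that
$$|u|\le2^{K_j-k}\quad\text{and}\quad|E|\ge R_n(k).$$
Put $(u',E')\le(u,E)$ if $u'\supseteq u$ and $E'\subseteq E$.

A *thinning* of $c$ is a creature $c'\le c$ which, in case (2), has the same $u$. A creature $c$ has finitely many thinnings $c'$, and they satisfy $\varnothing\ne\operatorname{poss}c'\subseteq\operatorname{poss}c\subseteq X_j$.

Let $\bar c=\langle c_j\mid j<\omega\rangle$, where $c_j$ is a creature at $j$. A *run* of $\bar c$ is a point of the compact space $[\bar c]:=\prod_j\operatorname{poss}c_j$. Put $\operatorname{poss}(\bar c,{<}j):=\prod_{i<j}\operatorname{poss}c_i$. For $\eta$ in this set, $[\bar c,\eta]$ is the set of runs extending $\eta$.

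## 4. The Forcing

**4.1. Conditions and their order.**

**Definition 4.1.** A condition $p\in\mathbb Q$ has three components.

(1) A creature $p(j)$ at each $j<\omega$. We write $p(t_n)=(u^p_n,E^p_n)$, require $u^p_n\subseteq u^p_{n+1}$, and put $\operatorname{supp}p:=\bigcup_nu^p_n$.

(2) *Halving parameters* $e^p(j)\in\omega$ such that $\operatorname{gap}(p,j):=\|p(j)\|-e^p(j)$ is never negative and
$$\forall m\ \forall^\infty j\colon\operatorname{gap}(p,j)\ge P_j^m.$$

(3) A *trunk* $z^p$. This is a function on $\{(\alpha,n)\in\operatorname{supp}p\times\omega\mid\alpha\notin u^p_n\}$ whose value at $(\alpha,n)$ is a pair $(\ell,w)$ with $\ell\in L_n$ and $w\in X_\ell$.

The notation for runs applies to $p$ through its creatures. A run $x\in[p]$ has an *output* $p[x]$, the following extension of $z^p$ to $\operatorname{supp}p\times\omega$. If $\alpha$ is the $k$-th element of $u^p_n$ and $\ell$ is the $k$-th element of $x(t_n)$, then
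$$p[x](\alpha,n):=(\ell,x(\ell)).$$
In this case we say that $\alpha$ *occupies* $\ell$. The output ignores the values of $x$ at unoccupied slots.

We put $q\le p$ if

(i) $z^q\supseteq z^p$;

(ii) every output of $q$ extends an output of $p$;

(iii) $q(j)\le p(j)$ and $e^q(j)\ge e^p(j)$ for almost all $j$.

This is a preorder. The creatures $(\varnothing,L_n)$ and $X_\ell$ have norms $K_{t_n}$ and $K_\ell$, so with $e=0$ and the empty trunk they form a weakest condition. We will often use that the displayed growth requirement in (2) survives subtracting a fixed power of $P_j$ from the gaps.

**Definition 4.2.** Let $N<\omega$.

(1) Write $q\le_Np$ if $z^q\supseteq z^p$ and the two inequalities in (iii) hold for *all* $j$, with equality for $j<t_N$.

(2) Let $\eta\in\operatorname{poss}(p,{<}t_N)$. The outputs $p[x]$ for $x\in[p,\eta]$ agree on $\operatorname{supp}p\times N$. The condition $p\wedge\eta$ arises from $p$ by adding this common part to the trunk and replacing $u^p_n$ by $\varnothing$ for $n<N$.

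The relation $\le_N$ is transitive, and $q\le_Np$ implies $q\le p$. To check (ii), take a run $x$ of $q$ and delete from each $x(t_n)$ the slots occupied by $u^q_n\smallsetminus u^p_n$.

The outputs of $p\wedge\eta$ are exactly the $p[x]$ with $x\in[p,\eta]$. So $p\wedge\eta\le p$, and extending $\eta$ strengthens $p\wedge\eta$. If $q\le_Np$, then $\operatorname{poss}(q,{<}t_N)=\operatorname{poss}(p,{<}t_N)$, and $q\wedge\eta\le p\wedge\eta$ for every $\eta$ in this set.

**4.2. Basic properties.** For $r\le q$, say that $x\in[q]$ *fits* $r$ if some output of $r$ extends $q[x]$. Such an $x$ exists by (ii).

**Lemma 4.3.** *Let $r\le q$ and let $x\in[q]$ fit $r$. For almost all $N$ there is $r'\le_Nq$ with $r'\wedge(x{\restriction}t_N)\le r$. Consequently, for every $N$, the set $\{q\wedge\eta\mid\eta\in\operatorname{poss}(q,{<}t_N)\}$ is predense below $q$.*

*Proof.* Fix $x'\in[r]$ with $r[x']\supseteq q[x]$. Let $N$ be so large that (iii) holds for $r\le q$ at all $j\ge t_N$. Let $r'$ have the creatures and halving parameters of $q$ below $t_N$, and those of $r$ from $t_N$ on. Its support is $\operatorname{supp}r$. As its trunk take the restriction of $r[x']$ to the required domain. This extends $z^q$, because $z^q\subseteq z^r$. So $r'\le_Nq$.

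The conditions $r'\wedge(x{\restriction}t_N)$ and $r\wedge(x'{\restriction}t_N)$ have the same trunk and the same outputs, and they agree from $t_N$ on. Hence $r'\wedge(x{\restriction}t_N)\le r$. In particular, $q\wedge(x{\restriction}t_N)$ is compatible with $r$ for almost all $N$, and therefore for all $N$. □

**Lemma 4.4.** *For each $\alpha\in S$, the conditions with $\alpha$ in their support are dense. Under* CH*, $\mathbb Q$ has the $\aleph_2$-cc.*

*Proof.* If $(u,E)$ has positive norm, then adding one index to $u$, or at most doubling its size, gives a creature whose norm is smaller by at most $1$.

Let $\alpha\notin\operatorname{supp}p$. Choose $N$ with $\operatorname{gap}(p,t_n)\ge1$ for $n\ge N$. Add $\alpha$ to $u^p_n$ for $n\ge N$, and choose arbitrary trunk values at $(\alpha,n)$ for $n<N$. The result is a condition $q\le_Np$.

Now let $\aleph_2$ many conditions be given. Replacing each $p$ by some $p\wedge\eta$, we may assume that $u^p_n=\varnothing$ whenever $\operatorname{gap}(p,t_n)=0$. By CH, we may assume that the supports form a $\Delta$-system with root $C$, and that $z^p{\restriction}(C\times\omega)$, $e^p$, and all $p(\ell)$, $E^p_n$ and $|u^p_n|$ are independent of $p$. Then $u^p_n\cap C$ is independent of $p$ as well. Given two of these conditions $p$ and $p'$, replace $u^p_n$ by $u^p_n\cup u^{p'}_n$ and $z^p$ by $z^p\cup z^{p'}$. This gives a condition $q$ with $q\le_0p$ and $q\le_0p'$. □

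**Definition 4.5.** Let $G$ be $\mathbb Q$-generic over $V$. By Lemmas 4.3 and 4.4, $\bigcup_{p\in G}z^p$ is a function on $S\times\omega$. Denote its value at $(\alpha,n)$ by $(s_\alpha(n),w_\alpha(n))$.

For $p\in G$, the *generic run* $x^p$ is given by $x^p(t_n):=\{s_\alpha(n)\mid\alpha\in u^p_n\}$ and, for $\ell\in L_n$,
$$x^p(\ell):=\begin{cases}w_\alpha(n)&\text{if }\ell=s_\alpha(n)\text{ with }\alpha\in u^p_n,\\ \min p(\ell)&\text{if there is no such }\alpha.\end{cases}$$

Part (a) of the next fact shows that $x^p$ is well defined.

**Fact 4.6.** *Let $p\in G$.*

*(a) The map $\alpha\mapsto s_\alpha(n)$ is increasing on $u^p_n$, and $w_\alpha(n)\in p(s_\alpha(n))$ for $\alpha\in u^p_n$.*

*(b) For every $N$, we have $x^p{\restriction}t_N\in\operatorname{poss}(p,{<}t_N)$ and $p\wedge(x^p{\restriction}t_N)\in G$.*

*(c) If $\alpha<\beta$ in $S$, then $s_\alpha(n)<s_\beta(n)$ for almost all $n$.*

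*Proof.* By Lemma 4.3, $p\wedge\eta\in G$ for some $\eta\in\operatorname{poss}(p,{<}t_N)$. This gives (a) for $n<N$. It also gives (b), since $x^p{\restriction}t_N$ differs from $\eta$ only at unoccupied slots. Part (c) follows from (a) and Lemma 4.4. □

## 5. Bigness

**Lemma 5.1.** *If $\|c\|=k\ge1$, then every $2$-colouring of $\operatorname{poss}c$ is constant on $\operatorname{poss}c'$ for some thinning $c'$ with $\|c'\|\ge k-1$.*

*Proof.* At a marker $t_n$, this is the choice of $R_n(k)$. At a slot $\ell$, suppose that neither colour class works. For each colour, pick a subset of $B_\ell$ of size at most $2^{k-1}$ that is contained in no member of that colour. The union of these two sets is contained in no member of $c$, contradicting $\|c\|=k$. □

**Lemma 5.2.** *Let $\bar c$ be a sequence of creatures with $\|c_j\|\ge P_j$ for $j\ge i$. Let $\eta\in\operatorname{poss}(\bar c,{<}i)$, and let $U\subseteq[\bar c]$ be open. Then there are thinnings $c'_j$ of $c_j$ such that $c'_j=c_j$ for $j<i$, $\|c'_j\|\ge\|c_j\|-P_j$ for $j\ge i$, and $[\bar c',\eta]$ is contained in $U$ or disjoint from $U$.*

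*Proof.* For $m>i$ let $W_m:=\{\rho\in\operatorname{poss}(\bar c,{<}m)\mid[\bar c,\rho]\subseteq U\}$. We thin out $c_{m-1},\dots,c_i$, in this order, maintaining the following. Once $c_j$ has been treated, membership in $W_m$ depends only on $\rho{\restriction}j$ for those $\rho$ that remain possible. To treat $c_j$, note that each $\nu\in\operatorname{poss}(\bar c,{<}j)$ induces a $2$-colouring of $\operatorname{poss}c_j$, and apply Lemma 5.1 to each of these fewer than $P_j$ colourings in turn. Call the resulting sequence $\bar c^m$.

Either all or none of the extensions of $\eta$ in $\operatorname{poss}(\bar c^m,{<}m)$ lie in $W_m$. If for some $m$ all do, take $\bar c':=\bar c^m$.

Otherwise, König's lemma gives a sequence $\bar c'$ each of whose initial segments is shared by infinitely many $\bar c^m$. Suppose that $x\in[\bar c',\eta]\cap U$. Choose $k>i$ with $x{\restriction}k\in W_k$, and $m>k$ with $\bar c^m{\restriction}k=\bar c'{\restriction}k$. Then $x{\restriction}k$ has an extension in $\operatorname{poss}(\bar c^m,{<}m)$, and this extension lies in $W_m$, a contradiction. □

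## 6. Halving and Rapid Reading

**6.1. Halving and properness.** Fix open dense sets $D_i\subseteq\mathbb Q$ for $i<\omega$. Call $q$ *$N$-stable* if, for all $r\le_Nq$, $\eta\in\operatorname{poss}(q,{<}t_N)$ and $i<N$,
$$r\wedge\eta\in D_i\quad\text{implies}\quad q\wedge\eta\in D_i.$$

**Lemma 6.1.** *If $\operatorname{gap}(p,j)\ge P_j^{m+2}$ for all $j\ge t_N$, then there is an $N$-stable $q\le_Np$ with $\operatorname{gap}(q,j)\ge P_j^m$ for all $j\ge t_N$.*

*Proof.* For $r\le_Np$, let
$$\Gamma(r):=\{(\eta,i)\in\operatorname{poss}(p,{<}t_N)\times N\mid r\wedge\eta\in D_i\}.$$
This set can only grow under $\le_N$-extension, and it has fewer than $\Lambda:=P_{t_N}^2$ elements. Call $r\le_Np$ *admissible* if
$$\operatorname{gap}(r,j)\ge(\Lambda-|\Gamma(r)|)P_j^m\quad\text{for all }j\ge t_N.$$
The condition $p$ is admissible. Choose an admissible $q_0$ for which $k:=|\Gamma(q_0)|$ is maximal, and put $\theta(j):=(\Lambda-k-1)P_j^m$. Obtain $q$ from $q_0$ by adding $\theta(j)$ to the halving parameter at each $j\ge t_N$. For these $j$ we have $0\le\theta(j)\le P_j^{m+2}$ and $\operatorname{gap}(q,j)\ge P_j^m$. So $q$ is a condition and $q\le_Nq_0$.

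If $q$ is not $N$-stable, then $|\Gamma(r)|\ge k+1$ for some $r\le_Nq$. Only finitely many $j\ge t_N$ satisfy $\operatorname{gap}(r,j)<\theta(j)$. Obtain $r'$ from $r$ by resetting the halving parameter to $e^{q_0}(j)$ at these $j$. Since
$$\|r(j)\|\ge e^r(j)\ge e^{q_0}(j)+\theta(j),$$
we now have $\operatorname{gap}(r',j)\ge\theta(j)$ for all $j\ge t_N$. Also $r'\le_Nq_0\le_Np$. Only finitely many halving parameters were changed, so $r'\wedge\eta\le r\wedge\eta$ for all $\eta$, and $\Gamma(r')\supseteq\Gamma(r)$. Thus $r'$ is admissible, contradicting the maximality of $k$. □

**Lemma 6.2.** *Every $p$ has an extension $q$ with the following property: if $r\le q$, $r\in D_i$ and $x\in[q]$ fits $r$, then $q\wedge(x{\restriction}t_N)\in D_i$ for some $N$. Moreover, $\mathbb Q$ is proper.*

*Proof.* Let $p_0:=p$. Given $p_m$, choose $N_m$ above all earlier $N_k$ with $\operatorname{gap}(p_m,j)\ge P_j^{m+2}$ for $j\ge t_{N_m}$. Let $p_{m+1}\le_{N_m}p_m$ be the $N_m$-stable condition given by Lemma 6.1.

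At each $j$, the creatures and halving parameters of the $p_m$ are eventually constant. Let $q$ consist of these eventual values and the trunk $\bigcup_mz^{p_m}$. Then $u^q_n=\bigcup_mu^{p_m}_n$ and $\operatorname{supp}q=\bigcup_m\operatorname{supp}p_m$. As the trunks increase, their union has the required domain. For $t_{N_m}\le j<t_{N_{m+1}}$ we have $\operatorname{gap}(q,j)=\operatorname{gap}(p_{m+1},j)\ge P_j^m$. So $q$ is a condition, and $q\le_{N_m}p_{m+1}$ for all $m$.

Let $r$, $i$ and $x$ be as in the statement. By Lemma 4.3, there are $N=N_m>i$ and $r'\le_Nq$ with $r'\wedge\eta\le r$, where $\eta:=x{\restriction}t_N$. Then $r'\wedge\eta\in D_i$ and $r'\le_Np_{m+1}$. By stability, $p_{m+1}\wedge\eta\in D_i$, and hence $q\wedge\eta\in D_i$.

For properness, let $M\prec H_\chi$ be countable, where $\chi$ is large and $p,S,\mathbb Q\in M$. Let the $D_i$ enumerate the open dense sets in $M$. Each step of the construction mentions only finitely many $D_i$, so we can choose every $p_m$ in $M$. For $r\le q$ in $D_i$, the condition $p_{m+1}\wedge\eta$ found above lies in $D_i\cap M$ and is compatible with $r$. So $q$ is $M$-generic. □

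**6.2. Rapid reading.**

**Theorem 6.3.** *Let $\dot\tau$ be a name for a member of $\omega^\omega$, and let $p\in\mathbb Q$. There are $q\le p$, $g\in\omega^\omega$ and $T\colon\bigcup_iX_{<i}\to\omega$ such that $q$ forces*
$$\forall^\infty i\colon\quad\dot\tau(i)\le g(i)\quad\text{and}\quad\min\{\dot\tau(i),P_i\}=T(x^q{\restriction}i).$$
*In particular, $\mathbb Q$ is $\omega^\omega$-bounding.*

*Proof.* Let $D_i$ be the set of conditions deciding $\dot\tau(i)$, and take $q_0\le p$ from Lemma 6.2. For $v\le P_i$, let $U_{i,v}$ be the open set of all $x\in[q_0]$ such that some $q_0\wedge(x{\restriction}t_N)$ decides $\dot\tau(i)$ and forces $\min\{\dot\tau(i),P_i\}=v$. Fix $i_0$ with $\operatorname{gap}(q_0,j)\ge P_j^4$ for $j\ge i_0$.

Starting from the creatures of $q_0$, go through all triples $(i,\eta,v)$ with $i\ge i_0$, $\eta\in X_{<i}$ and $v\le P_i$, in order of $i$. If $\eta$ is still possible, apply Lemma 5.2 to the current creatures, to $\eta$, and to the trace of $U_{i,v}$ on the current runs.

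The creature at $j$ is affected only by triples with $i\le j$. There are at most $(j+1)|X_{<j}|(P_j+1)\le P_j^3$ of these. So this creature changes finitely often and loses at most $P_j^4$ in norm, which also shows that every application of Lemma 5.2 is legitimate. The final creatures, with the trunk and halving parameters of $q_0$, form a condition $q\le_0q_0$. We have $q[x]=q_0[x]$ for $x\in[q]$.

Let $i\ge i_0$ and $\eta\in\operatorname{poss}(q,{<}i)$. Extend $\eta$ to some $\eta'\in\operatorname{poss}(q,{<}t_n)$ and take $r\le q\wedge\eta'$ in $D_i$. Some $x\in[q,\eta']$ fits $r$, also as a run of $q_0$. By the choice of $q_0$, we have $x\in U_{i,v}$ for some $v$. By construction, it follows that $[q,\eta]\subseteq U_{i,v}$. Put $T(\eta):=v$. At all remaining arguments let $T$ be $0$.

Fix $i\ge i_0$. By compactness of $[q]$, there is one $N$ with $t_N\ge i$ such that, for all $x\in[q]$, the condition $q_0\wedge(x{\restriction}t_N)$ decides $\dot\tau(i)$ and forces $\min\{\dot\tau(i),P_i\}=T(x{\restriction}i)$. The stronger condition $q\wedge(x{\restriction}t_N)$ does the same. Let $g(i)$ be the largest of the finitely many values decided in this way. The conclusion follows from Fact 4.6 (b). □

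## 7. Proof of the Main Theorem

**7.1. The lower bounds.**

**Lemma 7.1.** *In $V[G]$, let $r\in\prod_\ell B_\ell$. Then all but countably many $\alpha\in S$ satisfy*
$$\forall^\infty n\colon r(s_\alpha(n))\in w_\alpha(n).\tag{$*$}$$

*Proof.* Let $\dot r$ be a name for such a function and let $p\in\mathbb Q$. Let $\dot\tau(\ell+1):=\dot r(\ell)$, and let $\dot\tau$ be $0$ elsewhere. Since $B_\ell<P_{\ell+1}$, Theorem 6.3 gives $q\le p$ and $T$ such that $q$ forces $\dot r(\ell)=T(x^q{\restriction}(\ell+1))$ for almost all $\ell$. Put
$$A_\ell:=B_\ell\cap\{T(\eta^\frown\langle\min q(\ell)\rangle)\mid\eta\in X_{<\ell}\}.$$
At every slot with $\operatorname{gap}(q,\ell)\ge P_\ell$, replace $q(\ell)$ by
$$q'(\ell):=\{w\in q(\ell)\mid A_\ell\subseteq w\}.$$
For such a slot and $k:=\|q(\ell)\|$, we have $|A_\ell|\le P_\ell\le k\le2^{k-1}$, so $\|q'(\ell)\|\ge k-1$. This defines a condition $q'\le_0q$. It suffices to show that $q'$ forces $(*)$ for all $\alpha\notin\operatorname{supp}q$.

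Assume $q'\in G$ and $\alpha\notin\operatorname{supp}q$. Take $q''\le q'$ in $G$ with $\alpha\in\operatorname{supp}q''$. Let $n$ be large and put $\ell:=s_\alpha(n)$. Then $u^q_n\cup\{\alpha\}\subseteq u^{q''}_n$ and $q''(\ell)\subseteq q'(\ell)$. By Fact 4.6 (a), $w_\alpha(n)\in q'(\ell)$, and $s_\beta(n)\ne\ell$ for all $\beta\in u^q_n$. Hence $x^q(\ell)=\min q(\ell)$, and so $r(\ell)\in A_\ell\subseteq w_\alpha(n)$. □

**7.2. The upper bounds.**

**Lemma 7.2.** *In $V$, let $[\beta,\gamma)\subseteq S$ have infinite size $\kappa=\kappa^{\aleph_0}$. In $V[G]$, put $d(n):=P_{s_\beta(n)}$ and $a(n):=P_{s_\gamma(n)}$. Then $\mathfrak c^\forall_{a,d}\le\kappa$.*

*Proof.* Let $r\in\prod a$. Put $\tau(s_\gamma(n)):=r(n)$, and let $\tau$ be $0$ elsewhere. By Lemma 4.4 and Theorem 6.3, there are $q\in G$ with $\beta,\gamma\in\operatorname{supp}q$ and $T\in V$ such that $r(n)=T(x^q{\restriction}s_\gamma(n))$ for almost all $n$.

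Whenever $\beta,\gamma\in u^q_n$, let $\xi_n:=x^q{\restriction}[s_\beta(n),s_\gamma(n))$ and
$$\varphi(n):=a(n)\cap\{T(\eta\cup\xi_n)\mid\eta\in X_{<s_\beta(n)}\}.$$
For the finitely many other $n$, let $\varphi(n):=\varnothing$. Then $\varphi\in\mathcal S(a,d)$, and $\varphi$ localises $r$.

If $\alpha,\beta,\gamma\in u^q_n$ and $s_\alpha(n)\in[s_\beta(n),s_\gamma(n))$, then $\alpha\in[\beta,\gamma)$ by Fact 4.6 (a). Therefore $\varphi$ is determined by $G$ and the triple
$$\big(T,\ \langle\min q(\ell)\mid\ell\text{ a slot}\rangle,\ \langle u^q_n\cap[\beta,\gamma]\mid n<\omega\rangle\big).$$
This triple lies in $V$, where there are at most $\kappa^{\aleph_0}=\kappa$ such triples. □

**7.3. The generic blocks.**

*Proof of Theorem 1.3.* Let $S$ be the ordinal sum of $\langle\kappa_i\mid i<\mu\rangle$, so that $|S|=\mu$. By Lemma 4.4, Lemma 6.2 and Theorem 6.3, $\mathbb Q$ is $\aleph_2$-cc, proper and $\omega^\omega$-bounding. In particular, it preserves cardinals. We work in $V[G]$.

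By Fact 4.6 (c), the reals $s_\alpha$ are distinct. By Theorem 6.3, every member of $2^\omega$ agrees almost everywhere with $i\mapsto T(x^q{\restriction}i)$ for some $q\in G$ and $T\in V$. In $V$ there are at most $\mu^{\aleph_0}=\mu$ pairs $(q,T)$. Hence $\mathfrak c=\mu$.

Fix $i<\mu$. Let $[\beta,\gamma)$ be the $i$-th summand of $S$, and put $\kappa:=\kappa_i$. Let $Z_n:=[s_\beta(n),s_\gamma(n))\subseteq L_n$. For the finitely many $n$ where this is empty, use $Z_n:=\{\min L_n\}$ instead. Put $Z:=\bigcup_nZ_n$. We will use that every slot satisfies
$$F(H_\ell)H_\ell<F(F(H_\ell))<B_\ell.\tag{$\dagger$}$$

*The first block* reads $Z$ level by level. Define
$$d(n):=P_{\min Z_n},\qquad b(n):=\prod_{\ell\in Z_n}B_\ell,\qquad h(n):=\max_{\ell\in Z_n}\frac{H_\ell}{B_\ell}\,b(n),\qquad a(n):=P_{\max Z_n+1}.$$
For $\ell\in Z_n$ we have $2\le d(n)\le H_\ell\le h(n)$, so $(\dagger)$ gives $F(d(n))h(n)<b(n)$. Since $b(n)\le|X_{<\max Z_n+1}|$, we have $F(b(n))\le a(n)$. Also $a(n)<d(n+1)$, so all four functions are increasing. Lemma 2.3 yields a block $\langle d,h,g,b,f,a\rangle$.

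*The second block* reads $Z$ slot by slot. Let $\langle\ell_k\mid k<\omega\rangle$ be the increasing enumeration of $Z$, and define
$$h'(k):=H_{\ell_k},\qquad b'(k):=F(F(H_{\ell_k})),\qquad a'(k):=B_{\ell_k}=F(b'(k)).$$
By $(\dagger)$, Lemma 2.3 yields a block $\langle h',h',g',b',f',a'\rangle$.

Identify the number $b(n)$ with the Cartesian product of the $B_\ell$ for $\ell\in Z_n$. Then both $\prod b$ and $\prod a'$ are identified with $\prod_{\ell\in Z}B_\ell$.

*Lower bounds.* Let $C\subseteq\prod_{\ell\in Z}B_\ell$ have size less than $\kappa$, and extend its members by $0$ to all slots. As $\kappa$ is uncountable, Lemma 7.1 gives one $\alpha$ with $\beta<\alpha<\gamma$ that satisfies $(*)$ for all $r\in C$. For almost all $n$ we have $s_\alpha(n)\in Z_n$. For these $n$, put
$$\varphi(n):=\Big\{\rho\in\prod_{\ell\in Z_n}B_\ell\ \Big|\ \rho(s_\alpha(n))\in w_\alpha(n)\Big\},\qquad\psi(k):=w_\alpha(n)\ \text{ where }\ell_k=s_\alpha(n).$$
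Let all other values of $\varphi$ and $\psi$ be empty. Then $\varphi\in\mathcal S(b,h)$ localises every member of $C$, and $\psi\in\mathcal S(a',h')$ catches every member of $C$. Thus
$$\kappa\le\mathfrak v^\forall_{b,h}\quad\text{and}\quad\kappa\le\mathfrak v^\exists_{a',h'}.$$

*Upper bounds.* The functions $d$ and $a$ differ from those of Lemma 7.2 in only finitely many places, so $\mathfrak c^\forall_{a,d}\le\kappa$. Given $\varphi\in\mathcal S(b,d)$, project each $\varphi(n)$ to each coordinate $\ell\in Z_n$. Since $d(n)\le H_\ell$, this gives a slalom in $\mathcal S(a',h')$, which localises everything that $\varphi$ localises. Thus
$$\mathfrak c^\forall_{a',h'}\le\mathfrak c^\forall_{b,d}\le\mathfrak c^\forall_{a,d}\le\kappa.$$

Lemma 2.2, applied to the two blocks, now gives all the required equalities. □

*Proof of the Main Theorem.* Let $\langle\kappa_i\mid i\in\mathrm{Ord}\rangle$ be the increasing enumeration of the infinite cardinals $\kappa$ with $\kappa^{\aleph_0}=\kappa$. Define an increasing continuous sequence by $\mu_0:=\kappa_0$ and $\mu_{\xi+1}:=\kappa_{\mu_\xi+1}$, and put $\mu:=\mu_{\omega_1}$. Every countable subset of $\mu$ is contained in some $\mu_{\xi+1}$ with $\xi<\omega_1$, so $\mu^{\aleph_0}=\mu$. Also $\kappa_i<\mu$ for all $i<\mu$. In the extension given by Theorem 1.3, $\mathfrak c=\mu$ and each of the six types takes all of the $\mu$ distinct values $\kappa_i$ for $i<\mu$. □

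## 8. Discussion

The construction of the two blocks did not use that $S$ is well-ordered, or that the chosen intervals are disjoint. Under CH, for an arbitrary linear order $S$, every interval $[\beta,\gamma)$ whose size is an infinite $\kappa=\kappa^{\aleph_0}$ in the ground model yields two blocks as in Theorem 1.3 with value $\kappa$. CH was used only for the chain condition.

As in [CKM24], we obtain two blocks for each value. We do not settle whether all the cardinals attached to a single block, including $\mathfrak v^\forall_{a,d}$, can be given the value $\kappa_i$ for every $i$ simultaneously [CKM24, footnote 7]. Nor do we address the separation of additivities or cofinalities of Yorioka ideals [CKM24, Question 9.2].
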